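# Limits of Voronoi cells beyond admissibility and tameness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini and Nicolussi proved that the Voronoi cells of an *admissible* discrete set converge to a higher rank Voronoi cell along every *tame* degeneration of scalar products. For an arbitrary discrete set we find the smallest and the largest limit along tame degenerations. This gives a necessary and sufficient condition for their conclusion, and in rank two the condition always holds. For lattices it is an explicit identity between closed subgroups, which also governs the degeneration of the flat tori. For algebraic filtrations and generic power-law scales we compute the limit even when the condition fails. Finally, we classify all limits of Voronoi cells of a full lattice under arbitrary sequences of scalar products.

## 1. Setting and known results

We use the definitions of [AN], whose statements and numbering are quoted from the arXiv version.

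Let $H$ be a real vector space of dimension $n$, and let $b=(b_1,\dots,b_r)\colon H\times H\to\mathbb R^r$ be symmetric and bilinear. Put
$$F^j=\{x: b_i(x,\cdot)=0\text{ for all } i<j\}.$$
The form $b$ is an *inner product* if $F^{r+1}=0$ and each $b_j$ is positive definite on $F^j/F^{j+1}$.

By [AN, §2.4], $H$ then has a Euclidean structure $(\cdot,\cdot)$, with norm $|\cdot|$, and an orthogonal decomposition $H=H_1\oplus\dots\oplus H_r$ such that $F^j=H_j\oplus\dots\oplus H_r$ and
$$b_j(x,y)=(x_j,y_j)\qquad(x\in H,\ y\in F^j).\tag{1}$$
Here $x_j=p_j(x)$ is the component of $x$ in $H_j$. The notations $x_{<j}$, $H_{<j}$, $p_{\le j}$ have the obvious meanings.

**Cells.** A set is *discrete* if it has no accumulation point in the ambient space. A *lattice* is a discrete subgroup, and it is *full* if it spans $H$. A subspace is *rational* if it is spanned by lattice vectors.

By translation, it suffices to study the cell at $0$ of a discrete set $S\ni0$. We identify scalar products with positive definite operators $Q$, and put
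$$V(Q,S)=\{x: 2(Qx,\gamma)\le (Q\gamma,\gamma)\ \ \forall\gamma\in S\},$$
$$\operatorname{Vor}(b,S)=\{x: 2b(x,\gamma)\le_{\rm lex} b(\gamma,\gamma)\ \ \forall\gamma\in S\}.$$
For a subset $X$ of a Euclidean space $E$, put
$$\operatorname{cell}_E(X)=\{x\in E:2(x,\gamma)\le|\gamma|^2\ \ \forall\gamma\in X\}.$$

The set $S$ is *admissible* if $\{\gamma_j:\gamma\in S,\ \gamma_{<j}=z\}$ is discrete for all $j$ and all $z\in H_{<j}$. A full lattice is admissible exactly when every $F^j$ is rational [AN, Theorem 8.1].

**Degenerations.** *Scales* are positive numbers $L_j=L_{t,j}$ with $L_j/L_{j+1}\to\infty$ as $t\to\infty$. No continuity in $t$ is assumed, so sequences count as families. Put $D_t=\sum_jL_jp_j$.

A family $Q_t$ is *tame* if its blocks satisfy
$$Q_{t,jj}=L_j(I+o(1)),\qquad Q_{t,ij}=o(L_{\max(i,j)})\quad(i\ne j).$$
Since $Q_t$ is symmetric, this says precisely that
$$\eta_t:=\|D_t^{-1}Q_t-I\|\to0.\tag{2}$$
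The family is *$\omega$-tame* if the off-diagonal blocks are only required to be $O(L_{\max(i,j)})$. The *pullback families* $\sum_jL_jb_j$ are tame, with $\eta_t=O(\max_jL_{j+1}/L_j)$ [AN, Proposition 5.2].

**Convergence.** For closed sets $C_t$, let $\liminf C_t$ be the set of limits of points $x_t\in C_t$, and let $\limsup C_t$ be the set of their subsequential limits. We write $C_t\to C$ if both equal $C$. This is the compact Hausdorff convergence of [AN]. For convex sets with a bounded nonempty limit it is Hausdorff convergence. For convex sets, each compact subset of the interior of $C$ eventually lies in $C_t$. See [RW, Chapter 4].

**Known results.** To my knowledge, the strongest known results are the following two.

* [AN, Theorem 1.6]. If $S$ is admissible and $Q_t$ is tame, then $V(Q_t,S)\to\overline{\operatorname{Vor}}(b,S)$.
* [AN, Theorem 1.7]. Let $\Lambda$ be an admissible full lattice and $Q_t$ an $\omega$-tame family. The subtorus $F^j/(\Lambda\cap F^j)$ of $H/\Lambda$, with distances divided by $\sqrt{L_j}$, converges in the Gromov–Hausdorff sense to $H_j/p_j(\Lambda\cap F^j)$.

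Without admissibility, Bettiol, Derdzinski, Mossa and Piccione [BDMP, Theorem A] found the Gromov–Hausdorff limit of a flat manifold collapsed along one possibly irrational subspace. Odaka [O] described Gromov–Hausdorff limits of abelian varieties by reduction theory. These results concern abstract metric spaces and do not determine the cells inside $H$.

## 2. New results

For any discrete $S\ni0$, define
$$G_j=\overline{p_j(S\cap F^j)},\qquad V_j^+=\operatorname{cell}_{H_j}(G_j).$$
Let $V_j^-$ be the closure of the set of $x\in H_j$ for which there exist $u\in H_{<j}$ and $M\geq0$ with
$$2(x+u,\gamma)\le|\gamma_j|^2+M|\gamma_{<j}|^2\qquad\text{for all }\gamma\in S.\tag{3}$$
Put $V^\pm=V_1^\pm+\dots+V_r^\pm$.

**Theorem A (arbitrary discrete sets).** Let $S\ni0$ be discrete.

1. We have $V^+=\overline{\operatorname{Vor}}(b,S)$, and every tame family satisfies
$$V^-\subseteq\liminf V(Q_t,S)\subseteq\limsup V(Q_t,S)\subseteq V^+.$$
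2. Each of $V^-$ and $V^+$ is the limit along some pullback family.
3. We have $V_j^-=V_j^+$ if $j\in\{1,r\}$, and also whenever $p_{\le j}(S)$ is discrete.

Consequently, $V(Q_t,S)\to\overline{\operatorname{Vor}}(b,S)$ for every tame family **if and only if** $V_j^-=V_j^+$ for $1<j<r$. In particular, for $r\le2$ this convergence holds for **every** discrete set.

If $S$ is admissible, induction on $j$ shows that bounded subsets of $p_{\le j}(S)$ are finite. So Theorem A contains [AN, Theorem 1.6], which we do not use. It also gives convergence for the two pathological Examples 3.1 and 3.2 of [AN].

**Theorem B (lattices and tori).** For a lattice $S=\Lambda$, the following are equivalent.

1. $V(Q_t,\Lambda)\to\overline{\operatorname{Vor}}(b,\Lambda)$ for every tame family.
2. For every $\omega$-tame family, every $j$ and every $x\in F^j$,
$$L_j^{-1/2}\operatorname{dist}_{Q_t}(x,\Lambda)\to\operatorname{dist}(x_j,G_j).$$
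3. For $1<j<r$,
$$\overline{\Lambda+F^{j+1}}\cap F^j=\overline{(\Lambda\cap F^j)+F^{j+1}}.$$

Suppose these conditions hold, and put $N_j=\operatorname{span}(\Lambda\cap F^j)$. Along every $\omega$-tame family, the subtorus $N_j/(\Lambda\cap F^j)\subseteq H/\Lambda$, with the restricted distance divided by $\sqrt{L_j}$, converges in the Gromov–Hausdorff sense to the flat torus $p_j(N_j)/G_j$.

Condition 3 holds, for example, if for each $j$ some rational subspace lies between $F^{j+1}$ and $F^j$.

When condition 3 fails, the limit depends on the scales. The next theorem computes it for algebraic data.

Let $\Lambda$ be full and fix real numbers $w_1>\dots>w_r$. For a rational subspace $R$, put
$$\operatorname{gr}^jR=p_j(R\cap F^j),\qquad\tau(R)=\sum_jw_j\dim\operatorname{gr}^jR.$$
The vertices of the lower convex hull of the points $(\dim R,\tau(R))$ come from a unique rational flag $0=R_0\subset\dots\subset R_s=H$. This is the Harder–Narasimhan filtration [BS, §§1.2–1.3]. Let $\mu_1<\dots<\mu_s$ be its slopes, and let $H_{ij}$ be the orthogonal complement of $\operatorname{gr}^jR_{i-1}$ in $\operatorname{gr}^jR_i$. Then
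$$\sum_j(w_j-\mu_i)\dim H_{ij}=0.\tag{4}$$

Call $i$ *pure* if $H_{ij}\neq0$ for only one $j$. In that case $R_i=R_{i-1}+(R_i\cap F^j)$, and the orthogonal projection $R_i\cap F^j\to H_{ij}$ induces an isomorphism $R_i/R_{i-1}\cong H_{ij}$. Define
$$C_i=\begin{cases}\operatorname{cell}_{H_{ij}}(\text{image of }\Lambda\cap R_i)&\text{if $i$ is pure},\\[2pt] \bigoplus_{j:\,w_j<\mu_i}H_{ij}&\text{otherwise.}\end{cases}$$
Call $w$ *resonant* if $\mu_i=w_j$ and $H_{ij}\ne0$ for some non-pure $i$ and some $j$. By (4), the resonant $w$ lie in finitely many rational hyperplanes.

**Theorem C (algebraic filtrations).** Let $\Lambda$ be full, and suppose each $F^j$ is spanned by vectors with algebraic coordinates in a basis of $\Lambda$. If $w$ is not resonant, then every tame family with $L_{t,j}=t^{2w_j+o(1)}$ satisfies
$$V(Q_t,\Lambda)\to C_1+\dots+C_s.$$

Next we drop every assumption on the scalar products.

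**Theorem D (all limits).** Let $\Lambda$ be full, and consider arbitrary sequences of scalar products $Q_t$.

1. The cells $V(Q_t,\Lambda)$ are uniformly bounded if and only if every subsequence has a further subsequence that is tame for some inner product for which $\Lambda$ is admissible. The bounded limits of cells are exactly the sets $\overline{\operatorname{Vor}}(b,\Lambda)$ with $\Lambda$ admissible for $b$.
2. The unbounded limits of cells are exactly the sets
$$\{x\in W: x+E\in\phi(P\cap Y)\}.\tag{5}$$
Here $0\ne E\subseteq W\ne H$ are arbitrary real subspaces, $P=V(Q,\Lambda)$ is an ordinary Voronoi cell, $Y\subset H$ is a subspace of codimension $\dim E$, and $\phi\colon Y\to W/E$ is a linear surjection.

For example, when $n=3$ the unbounded limits are exactly the lines, planes and planar strips centred at $0$, in arbitrary position.

Finally, tameness cannot be weakened in Theorem A, and for admissible full lattices we obtain a rate.

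**Proposition E.**

1. If $V(Q_t,S)\to\overline{\operatorname{Vor}}(b,S)$ for every two-point set $S\ni0$, then $Q_t$ is tame for $b$ with suitable scales.
2. For an admissible full lattice and a tame family, the Hausdorff distance from $V(Q_t,\Lambda)$ to its limit is $O(\eta_t+\kappa_t)$, where $\kappa_t=\max_jL_{j+1}/L_j$. For pullback families it is $O(\kappa_t)$, and this order is optimal.

## 3. Reduction to diagonal families

The set $QV(Q,S)=\{\xi:2(\xi,\gamma)\le(Q\gamma,\gamma)\ \forall\gamma\in S\}$ is increasing and positively homogeneous in $Q$. Hence, for $0\le\eta<1$, the inequalities $(1-\eta)D\le Q\le(1+\eta)D$ imply
$$(1-\eta)V(D,S)\subseteq D^{-1}Q\,V(Q,S)\subseteq(1+\eta)V(D,S).\tag{6}$$

**Lemma 1.** The following families have the same lower and upper limits as $V(D_t,S)$:

* (a) $V(Q_t,S)$, for any tame family with the same scales;
* (b) $V(D_t,US)$, for any fixed linear map $U$ with $(U-I)F^j\subseteq F^{j+1}$ for all $j$.

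*Proof.* Lower and upper limits are unchanged if we apply linear maps tending to $I$.

(a) The operator $D_t^{-1/2}Q_tD_t^{-1/2}$ is similar to $D_t^{-1}Q_t$, so its eigenvalues lie within $\eta_t$ of $1$. Thus (6) holds with $\eta=\eta_t$. Now use (2).

(b) The map $U$ is block triangular with identity diagonal blocks, so $D_t^\alpha UD_t^{-\alpha}\to I$ for every $\alpha>0$. Put $Q_t=U^{\mathsf T}D_tU$. Taking $\alpha=1/2$ shows that (6) holds with some $\eta\to0$. Moreover $UV(Q_t,S)=V(D_t,US)$, so
$$D_t^{-1}Q_tV(Q_t,S)=(D_tUD_t^{-1})^{\mathsf T}\,V(D_t,US).$$
Taking $\alpha=1$ finishes the proof. ∎

## 4. Proof of Theorem A

By Lemma 1(a), it suffices to consider $Q_t=D_t$. This also applies to part 2, since any scales define a tame pullback family. Note that $x\in V(D_t,S)$ if and only if
$$\sum_iL_i\big(|\gamma_i|^2-2(x_i,\gamma_i)\big)\ge0\qquad\text{for all }\gamma\in S.\tag{7}$$

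### 4.1. Part 1

Let $x\in\operatorname{Vor}(b,S)$ and $\gamma\in S\cap F^j$. The first $j-1$ coordinates of $b(x,\gamma)$ and $b(\gamma,\gamma)$ vanish, so (1) gives $2(x_j,\gamma_j)\le|\gamma_j|^2$. Hence $x\in V^+$.

Conversely, let $x\in V^+$ and $0<c<1$. For $\gamma\in S\cap(F^j\setminus F^{j+1})$ we have $2c(x_j,\gamma_j)<|\gamma_j|^2$. Hence $cx\in\operatorname{Vor}(b,S)$. As $V^+$ is closed, $V^+=\overline{\operatorname{Vor}}(b,S)$.

*Upper bound.* For a fixed $\gamma\in S\cap F^j$, divide (7) by $L_j$ and pass to the limit. Every $x\in\limsup V(D_t,S)$ therefore satisfies $2(x_j,\gamma_j)\le|\gamma_j|^2$, so $x\in V^+$.

*Lower bound.* Let $x=\sum x_j$, where each $x_j$ satisfies (3) with some $u^j\in H_{<j}$ and a common $M$. Put
$$y_t=D_t^{-1}\sum_jL_j(x_j+u^j).$$
Since $L_jD_t^{-1}u^j\to0$, we have $y_t\to x$. Multiply the $j$th inequality (3) by $L_j$ and sum over $j$:
$$2(D_ty_t,\gamma)\le\sum_i\Big(L_i+M\sum_{j>i}L_j\Big)|\gamma_i|^2\le(1+\varepsilon_t)(D_t\gamma,\gamma).$$
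Here $\varepsilon_t\to0$ is independent of $\gamma\in S$. Thus $y_t/(1+\varepsilon_t)\in V(D_t,S)$, and $x$ belongs to the lower limit. The lower limit is closed, so it contains $V^-$.

### 4.2. The limit $V^-$ is attained

Fix an integer $t\ge2$. We choose $L_1=1,L_2,\dots,L_r$ in this order.

Suppose $L_1,\dots,L_j$ are chosen. We claim that there is $\delta_j>0$ such that, whenever $L_{j+1},\dots,L_r\le\delta_j$,
$$x\in V(D_t,S),\ |x|\le t\quad\Longrightarrow\quad\operatorname{dist}(x_j,V_j^-)<1/t.\tag{8}$$
If not, let $L_{j+1},\dots,L_r$ tend to $0$ and take a limit of counterexamples. We obtain $x$ with $\operatorname{dist}(x_j,V_j^-)\ge1/t$ and
$$2\sum_{i\le j}L_i(x_i,\gamma_i)\le\sum_{i\le j}L_i|\gamma_i|^2\qquad(\gamma\in S).$$
Dividing by $L_j$ gives (3) for $x_j$, with $u=\sum_{i<j}(L_i/L_j)x_i$ and $M=L_1/L_j$. This contradiction proves the claim, including for $j=r$.

Set $L_{j+1}=\min(\delta_j,L_j/t)$ and continue. Then (8) holds for all $j$ and $t$, so $\limsup V(D_t,S)\subseteq V^-$. By part 1 the limit is $V^-$.

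### 4.3. The limit $V^+$ is attained

Fix $t\ge2$ and put $K=(1-1/t)\{x\in V^+:|x|\le t\}$. This time we choose the scales in the order $L_r=1,L_{r-1},\dots,L_1$. We arrange that
$$f_j(x,\gamma):=\sum_{i\ge j}L_i\big(|\gamma_i|^2-2(x_i,\gamma_i)\big)\ge0\qquad(x\in K,\ \gamma\in S\cap F^j).\tag{9}$$

For $j=r$ this holds by the definition of $V_r^+$. Suppose it holds for $j+1$. For $x\in K$ and $\gamma\in S\cap F^j$,
$$f_j(x,\gamma)\ge L_j|\gamma_j|^2/t+f_{j+1}(x,\gamma).$$
Since $K$ is compact, there are constants $A,B$, independent of $L_j$, such that $f_{j+1}\ge-A$ always and $f_{j+1}\ge0$ when $|\gamma_{>j}|\ge B$. By induction, $f_{j+1}\ge0$ also when $\gamma_j=0$.

The remaining $\gamma\in S\cap F^j$ have $\gamma_j\neq0$ and $|\gamma_{>j}|<B$. As $S$ is discrete, they satisfy $|\gamma_j|\ge\delta$ for some $\delta>0$. So any $L_j\ge\max(tL_{j+1},\,tA/\delta^2)$ gives (9).

For $j=1$, (9) says that $K\subseteq V(D_t,S)$. Hence $V^+\subseteq\liminf V(D_t,S)$, and by part 1 the limit is $V^+$.

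### 4.4. Part 3

Put $\widehat G_j=H_j\cap\overline{p_{\le j}(S)}$. This set contains $G_j$.

**Lemma 2.** If $p_{\le j}(S)$ is discrete, or if $S$ is a lattice, then $V_j^-=\operatorname{cell}_{H_j}(\widehat G_j)$.

*Proof.* Letting $\gamma_{\le j}$ tend to a point of $\widehat G_j$ in (3) proves the inclusion $\subseteq$.

For the converse, put $Z=0$ in the first case. In the second case, let $Z$ be the identity component of the closed subgroup $\overline{p_{\le j}(S)}$; it is a subspace and is open in that subgroup. In both cases, all points of $p_{\le j}(S)$ close enough to $0$ lie in $Z$, and $Z\cap H_j\subseteq\widehat G_j$.

Let $x\in\operatorname{cell}_{H_j}(\widehat G_j)$. Testing against small vectors of $Z\cap H_j$ shows that $x\perp Z\cap H_j$. So the functional $(x,\cdot)$ on $H_j$ extends to a functional on $H_{\le j}$ that vanishes on $Z$. In other words, there is $\xi\in x+H_{<j}$ with $\xi\perp Z$.

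Fix $0<c<1$ and suppose $cx\notin V_j^-$. Then for each integer $M\ge1$ there is $\gamma^M\in S$ with
$$2c(\xi,\gamma^M)>|\gamma_j^M|^2+M|\gamma^M_{<j}|^2.\tag{10}$$
This forces $|\gamma^M_{\le j}|\le2|\xi|$ and $\gamma_{<j}^M\to0$. Along a subsequence, $\gamma_{\le j}^M\to g\in\widehat G_j$, and
$$|g|^2\le2c(x,g)\le c|g|^2.$$
Thus $g=0$. Eventually, then, $\gamma^M_{\le j}\in Z$, and the left side of (10) vanishes. This is a contradiction. So $cx\in V_j^-$, and we let $c\to1$. ∎

If $p_{\le j}(S)$ is discrete, it is closed. Then $\widehat G_j=G_j$, and Lemma 2 gives $V_j^-=V_j^+$. This covers $j=r$. For $j=1$ the two definitions coincide. Theorem A is proved. ∎

## 5. Proof of Theorem B

Now $G_j\subseteq\widehat G_j$ are closed subgroups of $H_j$. The two sides of condition 3 are $\widehat G_j+F^{j+1}$ and $G_j+F^{j+1}$. They always agree for $j=1$ and $j=r$. So condition 3 says that $G_j=\widehat G_j$ for all $j$.

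**1 ⇔ 3.** By Theorem A and Lemma 2, condition 1 says that $G_j$ and $\widehat G_j$ have the same cell for all $j$. So 3 implies 1.

Conversely, suppose the cells agree, and let $g\in\widehat G_j$. Subtract from $g$ a nearest point of $G_j$. The difference $h$ lies both in $\widehat G_j$ and in the common cell. Hence $2|h|^2\le|h|^2$, so $h=0$ and $g\in G_j$.

**3 ⇒ 2.** For an $\omega$-tame family, the block estimates give $D_t^{-1/2}Q_tD_t^{-1/2}\to I$. So distances for $Q_t$ and $D_t$ agree up to a uniform factor $1+o(1)$. It is therefore enough to study, for $x\in F^j$,
$$\delta_t(x)^2=\min_{\gamma\in\Lambda}\Big(\sum_{i<j}\frac{L_i}{L_j}|\gamma_i|^2+|x_j-\gamma_j|^2+\sum_{i>j}\frac{L_i}{L_j}|x_i-\gamma_i|^2\Big).$$
Using a fixed $\gamma\in\Lambda\cap F^j$ gives $\limsup\delta_t(x)\le\operatorname{dist}(x_j,G_j)$.

In particular, the minimizers have $\gamma_{<j}\to0$ and $\gamma_j$ bounded. All accumulation points of their components $\gamma_j$ lie in $\widehat G_j$. Hence $\liminf\delta_t(x)\ge\operatorname{dist}(x_j,\widehat G_j)$, and condition 2 follows.

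**2 ⇒ 3.** Suppose $x\in\widehat G_j\setminus G_j$. Put $L_i=t^{j-i}$ for $i\le j$, and choose $\gamma\in\Lambda$ with $\sum_{i\le j}L_i|x_i-\gamma_i|^2<1/t$. Then choose the remaining scales, with $L_i\le L_{i-1}/t$, so small that the sum over all $i$ is still below $1/t$. For the tame family $D_t$ we get $\delta_t(x)\to0\neq\operatorname{dist}(x,G_j)$.

**The tori.** The functions $\delta_t$ are uniformly Lipschitz on $F^j$ and periodic under $\Lambda\cap F^j$. Their convergence is thus uniform on the compact torus $N_j/(\Lambda\cap F^j)$. So the surjection onto $p_j(N_j)/G_j$ induced by $p_j$ has distortion tending to $0$. This is Gromov–Hausdorff convergence.

**The sufficient condition.** Let $R$ be rational with $F^{j+1}\subseteq R\subseteq F^j$. Suppose $\gamma^k+y^k\to y\in F^j$, with $\gamma^k\in\Lambda$ and $y^k\in F^{j+1}$. The image of $\Lambda$ in $H/R$ is discrete, so eventually $\gamma^k\in y+R\subseteq F^j$. This gives condition 3. ∎

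## 6. Proof of Theorem C

The geometric input is the following estimate.

**Lemma 3.** Let $E_1\oplus\dots\oplus E_s$ be an orthogonal sum of nonzero Euclidean spaces, with projections $\pi_i$. Let $\Lambda$ be a full lattice for which every $R_i=E_1\oplus\dots\oplus E_i$ is rational. Let $m_i$, $\rho_i$ and $W_i\subset E_i$ be the length of a shortest nonzero vector, the covering radius and the Voronoi cell of the lattice $\Gamma_i=\pi_i(\Lambda\cap R_i)$.

If $0\le\varepsilon<1$ and $\sum_{k<i}\rho_k^2\le\varepsilon m_i^2$ for all $i$, then the Voronoi cell $V$ of $\Lambda$ satisfies
$$(1-\varepsilon)\sum_iW_i\subseteq V\subseteq(1+\varepsilon)\sum_iW_i.$$

*Proof.* Every nonzero $\gamma\in\Lambda$ lies in $R_i\setminus R_{i-1}$ for some $i$. Put $\lambda=\pi_i\gamma\neq0$, and let a prime denote the component in $R_{i-1}$. Then
$$|\gamma|^2-2(x,\gamma)=|\lambda|^2-2(x,\lambda)+|\gamma'-x'|^2-|x'|^2.\tag{11}$$

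If $x\in(1-\varepsilon)\sum W_k$, then
$$|\lambda|^2-2(x,\lambda)\ge\varepsilon|\lambda|^2\ge\sum_{k<i}\rho_k^2\ge|x'|^2.$$
So (11) is nonnegative, and $x\in V$.

Conversely, let $x\in V$ and $0\ne\lambda\in\Gamma_i$. Take a lift $\gamma\in\Lambda\cap R_i$ of $\lambda$. Correct it successively by elements of $\Lambda\cap R_{i-1},\dots,\Lambda\cap R_1$, as in Babai's nearest plane method [B], so that $|\pi_k(\gamma-x)|\le\rho_k$ for all $k<i$. Then $|\gamma'-x'|^2\le\varepsilon|\lambda|^2$. Since (11) is nonnegative, $2(x,\lambda)\le(1+\varepsilon)|\lambda|^2$. Hence $\pi_ix\in(1+\varepsilon)W_i$. ∎

The arithmetic input is the parametric subspace theorem of Schmidt and Faltings–Wüstholz. We use the form in [BS, Theorem 3], for a one-point manifold.

> Let $g\in GL_n(\mathbb R)$ have algebraic entries, and let $a_t=\operatorname{diag}(t^{A_1},\dots,t^{A_n})$. Let $R_i$ and $\mu_i$ be the Harder–Narasimhan filtration and slopes of the function sending a rational subspace $R$ to the growth exponent of the covolume of $a_tg(\mathbb Z^n\cap R)$. For $\dim R_{i-1}<k\le\dim R_i$, the $k$th successive minimum of $a_tg\mathbb Z^n$ is $t^{\mu_i+o(1)}$. For large $t$, the first $\dim R_i$ minima are attained by vectors from $R_i$.

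*Proof of Theorem C.* By Lemma 1(a) we may take $Q_t=D_t$. Write $\|\cdot\|_t$ for its norm.

**Step 1: short vectors.** Choose an algebraic basis adapted to $F^\bullet$, and multiply the coordinates of level $j$ by $t^{w_j}$. The resulting Euclidean norm differs from $\|\cdot\|_t$ by a factor $t^{o(1)}$. Indeed, the change of basis is block triangular, so it and its inverse stay bounded after conjugation by $D_t^{1/2}$. The growth exponent of the covolume of $\Lambda\cap R$ is $\tau(R)$ [BS, §1.2]. The subspace theorem therefore gives:
$$R_i\text{ is spanned by vectors }\gamma\in\Lambda\text{ with }\|\gamma\|_t\le t^{\mu_i+o(1)}.\tag{12}$$

**Step 2: straightening the flag.** Put $E_i=\bigoplus_jH_{ij}$. Choose a basis of each $H_{ij}$, and lift each basis vector $e$ to some $\tilde e\in R_i\cap F^j$ with $p_j\tilde e=e$. The lifts form a basis of $H$. The linear map $U\colon\tilde e\mapsto e$ satisfies the hypothesis of Lemma 1(b), and $UR_i=E_1\oplus\dots\oplus E_i$ by counting dimensions.

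Replace $\Lambda$ by $U\Lambda$ and $R_i$ by $UR_i$. By Lemma 1(b), this does not change the limits of the cells. It preserves (12), since $D_t^{1/2}UD_t^{-1/2}\to I$. It also preserves the sets $C_i$, since $U$ acts trivially on each $F^j/F^{j+1}$.

So we may assume $R_i=E_1\oplus\dots\oplus E_i$. The spaces $E_i$ are mutually orthogonal for every $D_t$. Hence the lattices $\Gamma_i$ of Lemma 3 do not depend on $t$. Let $m_i$, $\rho_i$ and $W_{i,t}$ be their invariants for $\|\cdot\|_t$.

**Step 3: the quotient lattices.** Put $d_i=\dim E_i$. By (12), $\Gamma_i$ contains $d_i$ independent vectors of length at most $t^{\mu_i+o(1)}$. Therefore $\rho_i\le t^{\mu_i+o(1)}$.

By (4), the covolume of $\Gamma_i$ is $t^{d_i\mu_i+o(1)}$. Complete a shortest vector of $\Gamma_i$ to an independent family using $d_i-1$ of the vectors above. Hadamard's inequality then gives $m_i\ge t^{\mu_i-o(1)}$.

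The slopes increase strictly, so Lemma 3 applies with $\varepsilon\to0$. It remains to show that $W_{i,t}\to C_i$.

If $i$ is pure, $D_t$ is scalar on $E_i$, and $W_{i,t}=C_i$. Otherwise, $W_{i,t}$ lies between the $\|\cdot\|_t$-balls in $E_i$ of radii $m_i/2$ and $\rho_i$. Both balls are ellipsoids whose semi-axes along $H_{ij}$ have length $t^{\mu_i-w_j+o(1)}$. By non-resonance, $\mu_i\ne w_j$ whenever $H_{ij}\ne0$. So both converge to $\bigoplus_{w_j<\mu_i}H_{ij}=C_i$. ∎

**Example.** Let $\Lambda\subset\mathbb R^3$ be the ring of integers of a totally real cubic field, in its Minkowski embedding, and let $b_j(x,y)=x_jy_j$. Here $\Lambda\cap F^2=0$ and $p_1\Lambda$ is dense, so $V^+$ is the plane $F^2$.

Put $\Delta=(L_1L_2L_3)^{1/3}$. Nonzero lattice vectors have $|\gamma_1\gamma_2\gamma_3|\ge1$, so $\|\gamma\|_t^2\ge3\Delta$. The covolume is a constant times $\Delta^{3/2}$. By Minkowski's second theorem, all successive minima are comparable to $\sqrt\Delta$. Hence $V(D_t,\Lambda)$ lies between two fixed multiples of the ellipsoid $\sum L_jx_j^2\le\Delta$.

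The limit is therefore the plane $F^2$ if $L_1L_3/L_2^2\to\infty$, and the line $F^3$ if $L_1L_3/L_2^2\to0$. So the unconditional statement for $r\le2$ fails for $r=3$. Both limits occur for the scales $(t^2,(\log t)^{\pm1},t^{-2})$, so non-resonance cannot be dropped from Theorem C.

## 7. Proof of Theorem D

Identify $\Lambda$ with $\mathbb Z^n$. The group $GL_n(\mathbb Z)$ permutes the cells $V(Q,\Lambda)$. As in Odaka's study of metric limits [O], we begin with reduction theory.

**Lemma 4.** Let $Q_t$ be any sequence of scalar products. After passing to a subsequence, there are $g_t\in GL_n(\mathbb Z)$ such that $g_t^{\mathsf T}Q_tg_t$ is tame for an inner product for which $\Lambda$ is admissible.

*Proof.* By Hermite's reduction theorem, we can choose $g_t$ so that
$$g_t^{\mathsf T}Q_tg_t=N_t^{\mathsf T}\operatorname{diag}(d_{t,1},\dots,d_{t,n})N_t.$$
Here $N_t$ is lower unitriangular with off-diagonal entries in $[-\frac12,\frac12]$, and $0<d_{t,k+1}\le\frac43d_{t,k}$.

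Pass to a subsequence on which $N_t\to N$ and all the ratios $d_{t,k+1}/d_{t,k}$ converge. Cut $\{1,\dots,n\}$ into consecutive intervals $I_1,\dots,I_r$ at the places where the limit ratio is $0$. Put $L_j=d_{t,\min I_j}$. These are scales, and $d_{t,k}/L_j\to c_k\in(0,\infty)$ for $k\in I_j$.

Use the coordinates $y^k=\sqrt{c_k}\,(Nx)^k$, and define $b_j=\sum_{k\in I_j}y^k\otimes y^k$. This is an inner product. Since $N$ is lower triangular, its spaces $F^j$ are standard coordinate subspaces. So $\Lambda$ is admissible.

In the coordinates $y$, the reduced form has matrix $M_t^{\mathsf T}D_tM_t$, where $M_t$ is lower triangular and $M_t\to I$. Conjugation by $D_t$ multiplies the entries below the diagonal by bounded factors. Hence
$$D_t^{-1}M_t^{\mathsf T}D_tM_t=(D_tM_tD_t^{-1})^{\mathsf T}M_t\to I,$$
which is (2). ∎

**Lemma 5.** Let $H=X_\infty\oplus X_1\oplus X_0$, and let $\pi$ be the projection onto $X_1$. Let $a_t$ be invertible maps preserving the summands, with
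$$a_t^{-1}|_{X_\infty}\to0,\qquad a_t|_{X_1}\to a\in GL(X_1),\qquad a_t|_{X_0}\to0.$$
Let $P_t\to P$ be compact convex sets, with $0$ in the interior of $P$. Then
$$a_tP_t\to X_\infty+a\pi\big(P\cap(X_1\oplus X_0)\big).$$

*Proof.* Suppose $y_t\in P_t$ and $a_ty_t\to x$ along a subsequence. We may assume $y_t\to y\in P$. Since $a_ty_t$ is bounded, $y\in X_1\oplus X_0$. Also $x-a\pi y\in X_\infty$. This bounds the upper limit.

Conversely, take $y\in P\cap(X_1\oplus X_0)$, $z\in X_\infty$ and $0<c<1$. The point $cy$ is interior to $P$, so $cy+a_t^{-1}z\in P_t$ for large $t$. Its image under $a_t$ tends to $z+ca\pi y$. Let $c\to1$. ∎

Now take any sequence $Q_t$. By Lemma 4 and Theorem A, along a subsequence we have
$$V(Q_t,\Lambda)=g_tP_t,\qquad P_t\to P_\infty=\sum_j\operatorname{cell}_{H_j}(G_j),$$
where each $G_j$ is a full lattice in $H_j$. The set $P_\infty$ is the Euclidean Voronoi cell of the full lattice $\bigoplus_jG_j$. So it is the image of an ordinary cell $V(Q,\Lambda)$ under a linear isomorphism. In particular, for large $t$ the sets $P_t$ contain a fixed ball about $0$ and lie in another.

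**Part 1.** If the cells are uniformly bounded, then so are the $g_t$. They are then constant along a further subsequence. On that subsequence, $Q_t$ itself is tame for an inner product for which $\Lambda$ is admissible.

Conversely, along any such tame subsequence, Theorem A gives Hausdorff convergence to the polytope $\overline{\operatorname{Vor}}(b,\Lambda)$. So the diameters of the cells cannot tend to infinity along it. This proves the equivalence, and shows that every bounded limit has the stated form. Each such polytope is attained along a pullback family.

**Part 2, necessity.** Suppose the cells converge to an unbounded set $C$. Then $\|g_t\|\to\infty$. Take singular value decompositions $g_t=k_ta_tk_t'$. Pass to a subsequence on which $k_t\to k$, $k_t'\to k'$, and each singular value converges in $[0,\infty]$.

Let $X_\infty$, $X_1$ and $X_0$ be the coordinate subspaces on which the limit is infinite, finite and positive, and zero, respectively. Since $|\det g_t|=1$, both $X_\infty$ and $X_0$ are nonzero. Lemma 5, applied to $k_t'P_t$, gives
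$$C=k\Big(X_\infty+a\pi\big(k'P_\infty\cap(X_1\oplus X_0)\big)\Big).$$
This has the form (5), with $E=kX_\infty$ and $W=k(X_\infty\oplus X_1)$. The isomorphism carrying an ordinary cell onto $k'P_\infty$ is absorbed into $Y$ and $\phi$.

**Part 2, sufficiency.** We use mixing to produce integer matrices, following the method of [EM] and [GOS]. The Howe–Moore theorem [HM] gives the following statement.

> Let $n\ge2$, and let $\nu$ be the invariant probability measure on $SL_n(\mathbb R)/SL_n(\mathbb Z)$. For measurable sets $A$ and $B$, we have $\nu(hA\cap B)\to\nu(A)\nu(B)$ as $h\to\infty$ in $SL_n(\mathbb R)$.

Apply this with $A=B$ equal to the image of a symmetric neighbourhood $O$ of $I$. It shows that $OhO$ meets $SL_n(\mathbb Z)$ for all $h$ outside a compact set. Hence, for any sequence $h_t\to\infty$, there are $u_t,v_t\to I$ with $u_th_tv_t\in SL_n(\mathbb Z)$.

Now let $E,W,P,Y,\phi$ be as in (5). Put $X_0=\ker\phi$, and choose complements with $Y=X_1\oplus X_0$ and $H=X_\infty\oplus Y$. Then
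$$\dim X_\infty=\dim E\ge1,\qquad\dim X_0=n-\dim W\ge1.$$
Choose $g\in SL_n(\mathbb R)$ such that $gX_\infty=E$ and, for $x\in X_1$, the vector $gx\in W$ represents $\phi(x)$. The determinant can be adjusted on $X_\infty$.

Let $a_t$ act on $X_\infty$, $X_1$, $X_0$ by the scalars $t^{\dim X_0}$, $1$, $t^{-\dim X_\infty}$. Then $h_t=ga_t\to\infty$ in $SL_n(\mathbb R)$. With $u_t,v_t$ as above, each set $u_tga_tv_tP$ is a Voronoi cell of $\Lambda$. By Lemma 5, applied to $v_tP$, these cells converge to $g\big(X_\infty+\pi(P\cap Y)\big)$. This is the set (5). ∎

## 8. Proof of Proposition E

**Part 1.** Write $q_t(\gamma)=(Q_t\gamma,\gamma)$. For $S=\{0,\gamma\}$ with $\gamma\in F^j\setminus F^{j+1}$, the cells are half-spaces. Their convergence to $V^+$ means that
$$Q_t\gamma/q_t(\gamma)\to\gamma_j/|\gamma_j|^2.$$
Choose an orthonormal basis of each $H_j$. Every basis vector $e$ then satisfies $Q_te=q_t(e)(e+o(1))$.

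For distinct basis vectors $e\in H_i$ and $f\in H_j$ with $i\le j$, apply the displayed limit to $\gamma=e+f$. Comparing directions shows that $q_t(f)/q_t(e)$ tends to $1$ if $i=j$, and to $0$ if $i<j$.

Take $L_j=q_t(e)$ for one basis vector $e\in H_j$, and insert arbitrary separated scales for any zero spaces $H_j$. Then $Q_tD_t^{-1}\to I$. Transposing gives (2).

**Part 2.** Apply Lemma 3 for the scalar product $D_t$, with the nonzero spaces among $H_r,\dots,H_1$ as the $E_i$. Its hypothesis holds with $\varepsilon=O(\kappa_t)$, and $\sum W_i=V^+$. Combining this with (6) gives the bound $O(\eta_t+\kappa_t)$. For pullback families, $\eta_t=O(\kappa_t)$.

For optimality, take $\Lambda=\mathbb Z(1,\frac12)+\mathbb Z(0,1)$, $b_j(x,y)=x_jy_j$, and scales $(1,\kappa)$. The limit is $[-\frac12,\frac12]^2$. For $\kappa\le4$, every $(a,c)\in\Lambda$ satisfies $a(1+\kappa/4)\le a^2+\kappa c^2$. So the cell contains $(\frac12+\frac\kappa8,0)$, which is at distance $\kappa/8$ from the limit. ∎
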